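\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sHom}{{\mathcal{H}om}}
\newcommand{\DM}{{DM}}
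\newcommand{\DGPCor}{{dgPrCor}}
\newcommand{\PMot}{{SmMot}}
\newcommand{\eff}{{\operatorname{eff}}}

\begin{document}

\title{Duality and smooth motives without sheafification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Friedlander--Lawson moving lemma for cycles of bounded degree over an
arbitrary noetherian base. It follows that the duality theorem for equi-dimensional
cycles holds over every regular base before Zariski sheafification, which answers a
question of Levine. One of the two schemes involved may be singular and non-proper.
For a smooth quasi-projective base in characteristic zero, we deduce that finite
correspondences between smooth projective schemes already form a DG model for
smooth motives.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Bondarko \cite{Bo} described Voevodsky's motives over a field by a DG category whose
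objects are smooth projective varieties and whose Hom-complexes consist of finite
correspondences. Levine \cite{L} carried this over to a regular base $S$, essentially
of finite type over a field. His construction rests on a duality theorem for
equi-dimensional cycles, which he proved for semi-local $S$. For other $S$ he
replaced each Hom-complex by the global sections of a Godement resolution, and he
asked whether duality holds without this step \cite[Introduction]{L}. The purpose of
this paper is to answer that question.

Write $C^S(Y,r)(U)$ for the Suslin complex of cycles on $U\times_SY$ that are
equi-dimensional of dimension $r$ over $U$.

\begin{IntroThm}\label{A}
Let $S$ be a noetherian scheme. Let $X\subset\P^N_S$ be a closed subscheme, smooth of
relative dimension $n$ over $S$, and let $Y\subset\P^M_S$ be any locally closed
subscheme. For every $r\ge0$ and every regular $S$-scheme $U$, the duality map
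\[
\int_X:C^S(Y,r)(U\times_SX)\to C^S(X\times_SY,r+n)(U)
\]
is a quasi-isomorphism.
\end{IntroThm}

The coefficients are integral, and $S$ may have mixed characteristic. Over a field,
Friedlander and Voevodsky proved this for $Y$ smooth and projective, and for general
$Y$ assuming resolution of singularities \cite[\S7]{FV}. Kelly \cite{Ke} removed that
assumption after inverting the characteristic. Levine's version requires $Y$ to be
smooth and projective, and $S$ to be regular, semi-local and essentially of finite
type over a field.

The embeddings in theorem~\ref{A} cannot be dispensed with. If projective morphisms
are understood in Grothendieck's wider sense, the exact answer is as follows.

\begin{IntroThm}\label{B}
Let $S$ be a regular separated noetherian scheme. The duality map is a
quasi-isomorphism for all smooth projective $S$-schemes $X,Y$, all $r\ge0$ and all
smooth $S$-schemes $U$ if and only if $S$ has an ample invertible sheaf.
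\end{IntroThm}

As an application, the sheafification can be removed from the construction of smooth
motives. Let $\DGPCor_S$ be the DG category of finite correspondences between smooth
projective $S$-schemes, and let $\DM(S)$ be the category of Cisinski and D\'eglise
\cite{CD}.

\begin{IntroThm}\label{C}
Let $S$ be smooth and quasi-projective over a field that admits resolution of
singularities, for instance a field of characteristic zero. Then the idempotent
completion of $K^b(\DGPCor_S)$ is equivalent to Levine's category $\PMot^\eff(S)$.
In particular, it embeds fully faithfully in $\DM(S)$.
\end{IntroThm}

Behind these results is a moving lemma, theorem~\ref{thm:moving}. Friedlander and
Lawson \cite{FL} move cycles on $X$ by means of finite maps $X\to\P^n$. The tuples of
forms that fail to define such a map make up a hypersurface in the space of all
tuples, and over a global base a hypersurface cannot in general be avoided. This is
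where semi-locality enters in \cite{L}. We use no projections. Instead, we enclose
the diagonal of $X\times_SX$ in a complete intersection of high degree and then
deform the equations. The choices that go wrong now form a set whose codimension
tends to infinity with the degree. This leaves enough room to make one choice, with
coefficients in finite flat $\Z$-algebras, that works in all fibers at once.

Several ingredients are classical. Lowering the excess of an intersection by passing
to residual cycles is the method of Severi and Chow \cite{Ro}, and residuation in a
general complete intersection appears in Hironaka's work \cite{Hi}. The use of forms
of high degree to handle a whole bounded family is due to Suslin \cite{Su} and to
Friedlander and Lawson \cite{FL}. Schreieder \cite{Sch} obtains a moving lemma over a
field by moving the diagonal. Over a general base, Gabber, Liu and Lorenzini
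\cite{GLL} construct hypersurfaces with prescribed behavior in all fibers, and apply
them to moving $1$-cycles.

We do not reach the larger aims of \cite{L}. Nothing is proved here about realization
functors or the structure of mixed Tate motives. We also make no comparison with
$\DM(S)$ in mixed characteristic. Resolution of singularities is used only in
theorem~\ref{C}, through one result of \cite{FV}.

The plan of the paper is this. In \S\ref{sec:cycles} we collect what we need about
relative cycles. In \S\ref{sec:duality} we state the duality theorem and the
projective bundle formula, draw their consequences, and prove theorem~\ref{B}. The
moving lemma and the two postponed proofs are in \S\ref{sec:moving}.
Theorem~\ref{C} is proved in \S\ref{sec:motives}.

\section{Relative cycles}\label{sec:cycles}

All schemes are noetherian and separated. A geometric point is a point with values in
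an algebraically closed field.

\subsection{Equi-dimensional cycles}
For $P$ of finite type over $S$, let $z(P,r)$ be the Suslin--Voevodsky presheaf
$z_{equi}(P/S,r)$ on $S$-schemes. We use the following properties
\cite[\S\S3.3--3.6]{SV}.
\begin{enumerate}
\item[(a)] An element $Z\in z(P,r)(T)$ is a cycle on $P\times_ST$. Its support $|Z|$
has all its non-empty fibers over $T$ of pure dimension $r$. The pull-back of $Z$
along $T'\to T$ is supported in $|Z|\times_TT'$.
\item[(b)] Push-forward along a proper $S$-morphism, and pull-back along a flat
equi-dimensional $S$-morphism, are maps of presheaves.
\item[(c)] For $T$ regular, $z(P,r)(T)$ is the free abelian group on the integral
closed subschemes of $P\times_ST$ that dominate a component of $T$ and have all
non-empty fibers of dimension $r$. Pull-back along a morphism of regular schemes is
given by Serre's Tor formula.
\end{enumerate}
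By (c), this agrees with the presheaf of \cite[\S5]{L} on smooth schemes over a
regular base.

\subsection{Suslin complexes}\label{sec:Suslin}
For a presheaf of abelian groups $F$, let $C(F)(T)$ be the complex of the cubical
group $m\mapsto F(T\times\A^m)$, modulo degenerate elements. The degenerate elements
form a natural direct summand \cite[\S1]{L}. Hence $C(-)$ is exact and commutes with
filtered colimits. We put $C^S(P,r):=C(z(P,r))$.

A \emph{homotopy} is a map of presheaves $H:F\to G(-\times\A^1)$. Its restrictions
$H_0,H_1:F\to G$ to $0,1\in\A^1$ induce chain homotopic maps $C(F)\to C(G)$: one
regards $\A^1$ as an additional cube coordinate. It follows that $C(F)$ has homotopy
invariant homology. The same is true of the simplicial Suslin complex. The double
complex formed by applying both constructions therefore shows that the two are
naturally quasi-isomorphic.

\subsection{Bounded families}\label{sec:bounded}
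Consider a collection of irreducible locally closed subsets of $\P^M_\Omega$, where
the algebraically closed field $\Omega$ may vary. We call it \emph{bounded} if the
degrees of their closures are bounded. Products of projective spaces carry the Segre
embedding.

By B\'ezout's inequality \cite[Example 8.3.6]{Fu}, the components of the geometric
fibers of a subscheme of $\P^M_T$ form a bounded collection. So do the components of
intersections of members of two bounded collections. Boundedness is also preserved by
products and by linear projections. Passing to graphs, we see that it is preserved by
images and inverse images under a fixed morphism between subschemes of projective
spaces over $T$.

Let $P\subset\P^N_S$ be locally closed. Define $z(P,r)_{\le e}(T)$ to consist of those
$Z$ for which every component of every geometric fiber of $|Z|\to T$ has degree at
most $e$. By (a) this is a subpresheaf, and by the preceding paragraph
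\begin{equation}\label{eq:union}
z(P,r)=\bigcup_e z(P,r)_{\le e}.
\end{equation}

\section{Duality}\label{sec:duality}

\subsection{The duality map}
Let $X$ be smooth of relative dimension $n$ over $S$, let $Y$ be of finite type over
$S$, and let $U$ be a regular $S$-scheme. A generator of $z(Y,r)(U\times_SX)$ is also a
generator of $z(X\times_SY,r+n)(U)$. This inclusion is natural in $U$, by the Tor
formula and the flatness of $U\times_SX\to U$. It therefore induces a map of
complexes, denoted $\int_X$.

The following two theorems are proved in \S\ref{sec:proofs}. The first is
theorem~\ref{A}.

\begin{thm}\label{thm:duality}
Suppose that $X$ is closed in $\P^N_S$ and that $Y$ is locally closed in $\P^M_S$. Then
for all $r\ge0$ and all regular $S$-schemes $U$,
\[
\int_X:C^S(Y,r)(U\times_SX)\to C^S(X\times_SY,r+n)(U)
\]
is a quasi-isomorphism.
\end{thm}

\begin{thm}\label{thm:PBF}
Let $Y$ be locally closed in $\P^M_S$. Let $q:Y\times\P^1\to Y$ be the projection and
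$i_0$ its zero section. Then for all $r\ge0$ and all regular $S$-schemes $U$,
\[
(i_{0*},q^*):C^S(Y,r+1)(U)\oplus C^S(Y,r)(U)\to C^S(Y\times\P^1,r+1)(U)
\]
is a quasi-isomorphism.
\end{thm}

\subsection{Duality for finite correspondences}
Let $S$ be regular. For $U$ smooth and $Y$ smooth and proper over $S$, the complex
$C^S(Y,0)(U)$ is the Hom-complex $\sHom(U,Y)$ in the DG category of finite
correspondences \cite[\S4]{L}. Let $\L$ be the summand of $\P^1$ complementary to the
point $\infty$. The formal deductions of \cite[\S5.1]{L} now apply over any such $S$.

\begin{cor}
Let $S$ be regular and $U$ smooth over $S$. Let $Y,Y'$ be smooth over $S$ and closed
in projective spaces $\P^N_S$, with $Y$ of relative dimension $d$.
\begin{enumerate}
\item There is a natural isomorphism in the derived category
\[
\sHom(U,Y\times_SY')\cong\sHom(U\times_SY,Y'\otimes\L^d).
\]
\item The map $\otimes\L:\sHom(U,Y)\to\sHom(U\otimes\L,Y\otimes\L)$ is a
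quasi-isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
The summand $C^S(Y\otimes\L,r+1)$ is the kernel of $q_*$. Since $q_*i_{0*}=\id$ and
$q_*q^*=0$, theorem~\ref{thm:PBF} shows that
\begin{equation}\label{eq:susp}
q^*:C^S(Y,r)(U)\to C^S(Y\otimes\L,r+1)(U)
\end{equation}
is a quasi-isomorphism. Apply this $d$ times, and then theorem~\ref{thm:duality}:
\[
C^S(Y\times_SY',0)(U)\xrightarrow{\ \sim\ }C^S(Y\times_SY'\otimes\L^d,d)(U)
\xleftarrow{\ \sim\ }C^S(Y'\otimes\L^d,0)(U\times_SY).
\]
This proves (1).

For (2), note that $\int_{\P^1}$ carries the summand of $C^S(Y,0)(U\times\P^1)$ pulled
back from $U$ onto the image of $q^*$. By the two theorems,
\[
q_*\circ\textstyle\int_{\P^1}:C^S(Y,0)(U\otimes\L)\to C^S(Y,1)(U)
\]
is a quasi-isomorphism. By naturality the same holds with $Y\otimes\L$ in place of
$Y$. The composite of that map with $\otimes\L$ sends $Z$ to $Z\times\P^1$, so it is
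the quasi-isomorphism \eqref{eq:susp}.
\end{proof}

\subsection{Bases with no ample sheaf}

\begin{proof}[Proof of theorem~\ref{B}]
If $S$ has an ample invertible sheaf, every projective $S$-scheme is a closed
subscheme of some $\P^N_S$, and theorem~\ref{thm:duality} applies.

For the converse we may take $S$ connected. We first show that every invertible sheaf
$L$ on $S$ has the form $M\otimes N^{-1}$, with $M$ and $N$ globally generated.

Let $X=\P(\sO\oplus L)$. Label its two standard sections $D_0,D_\infty$ so that
$\sO(D_0-D_\infty)$ is the pull-back of $L$. By hypothesis
\[
\int_X:C^S(\P^1,0)(X)\to C^S(X\times\P^1,1)(S)
\]
is surjective on $H_0$. So $(D_0-D_\infty)\times\P^1$ is homologous to a sum
$\sum n_jW_j$, where the $W_j\subset X\times\P^1$ are prime divisors finite over $X$.
Homologous divisors have the same class in $\Pic(X\times\P^1)$, since the Picard group
of a regular scheme is homotopy invariant.

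Write $\sO(W_j)=M_j\boxtimes\sO(d_j)$. The equation of $W_j$ is a binary form whose
coefficients are sections of $M_j$. They have no common zero, because $W_j$ contains
no fiber of $X\times\P^1\to X$. Thus $M_j$ is globally generated. Restricting to
$D_0\times\{0\}\cong S$ gives $L\cong\bigotimes_j(M_j|_{D_0})^{\otimes n_j}$, as
claimed.

Now cover $S$ by finitely many non-empty affine open sets $U_i$. As $S$ is regular and
separated, $U_i$ is the non-vanishing locus of a section $s_i$ of an invertible sheaf
$L_i$. Write $L_i\otimes N_i=M_i$ with $M_i$ and $N_i$ globally generated. Consider the
sections
\[
s_i\otimes\nu\otimes\textstyle\bigotimes_{j\ne i}\mu_j,\qquad
\nu\in\Gamma(S,N_i),\quad\mu_j\in\Gamma(S,M_j),
\]
of $\bigotimes_jM_j$. The non-vanishing locus of such a section lies in $U_i$, hence is
affine. These loci cover $S$. Therefore $\bigotimes_jM_j$ is ample.
\end{proof}

\begin{rem}
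In particular, over any smooth complete variety that is not projective, duality fails
for $Y=\P^1$ and some $\P^1$-bundle $X$. By theorem~\ref{thm:duality} it holds over
each affine open subset of the base.
\end{rem}

\section{Moving lemmas}\label{sec:moving}

\subsection{Complete intersections through the diagonal}
This subsection takes place over $\Z$. Fix $N\ge n\ge1$, and let
$\Delta\subset\P^N\times\P^N$ be the diagonal. For $a\ge1$ put
\[
F_a=H^0(\P^N\times\P^N,\sO(a,a)),\qquad E_a=H^0(\P^N\times\P^N,\sI_\Delta(a,a)).
\]
These are free $\Z$-modules. Their formation commutes with base change, since $E_a$ is
the kernel of the surjection $F_a\to H^0(\P^N,\sO(2a))$. The elements $x_iy_j-x_jy_i$
of $E_1$ generate $\sI_\Delta(1,1)$. An element $u\in E_a$ has a conormal class
$du\in H^0(\P^N,\Omega^1(2a))$.

Let $G\to\P^N$ be the Grassmannian of $n$-dimensional subspaces of the tangent bundle,
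with a fixed projective embedding over $\Z$. For $f=(f_1,\dots,f_n)\in E_a^n$, let
$D(f)\subset G$ be the closed set of subspaces on which $df_1,\dots,df_n$ are linearly
dependent. Let $\A_a$ be the affine space over $\Z$ whose points are the pairs
$(f,g)\in E_a^n\times F_a^n$.

\begin{definition}
Let $\Omega$ be an algebraically closed field. A pair $(f,g)\in\A_a(\Omega)$ is
\emph{$e$-general} if the following conditions hold, where $h^t:=(1-t)f+tg$.
\begin{enumerate}
\item[(G1)] For every irreducible closed $V\subset(\P^N\times\P^N)_\Omega$ of degree at
most $e$, the sets
\[
(V\setminus\Delta)\cap\{f=0\}\qquad\text{and}\qquad
V\cap\{h^t=0\},\quad t\in\Omega\setminus\{0\},
\]
have dimension at most $\max(\dim V-n,0)$.
\item[(G2)] $D(f)$ contains no irreducible closed $V\subset G_\Omega$ of degree at most
$e$ whose image in $\P^N$ has positive dimension.
\end{enumerate}
\end{definition}

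Neither condition asks for any set to be empty. This is the reason that they fail
only in large codimension.

\begin{lem}\label{lem:general}
Given $e$, for all sufficiently large $a$ there is a closed subset $\sB\subset\A_a$ of
codimension at least $2$ such that every geometric point outside $\sB$ is $e$-general.
\end{lem}

\begin{proof}
We first fix $\Omega$, $V$ and $t$, and show that the pairs violating the
corresponding condition form a set of codimension at least $a$. We use the fact that,
on an irreducible variety of positive dimension in a projective space, the forms of
degree $m$ span a space of dimension at least $m+1$.

Consider (G1). If $t=0$, put $L=E_a\otimes\Omega$ and $V_0=V\setminus\Delta$. If
$t\ne0$, put $L=F_a\otimes\Omega$ and $V_0=V$. In both cases $(f,g)\mapsto h^t$ is a
linear surjection onto $L^n$, so we may count in $L^n$.

Let $V'\subset V_0$ be irreducible of positive dimension. The elements of $L$ that
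vanish on $V'$ form a subspace of codimension at least $a$. This is clear if $t\ne0$.
If $t=0$, choose $u\in E_1$ that does not vanish identically on $V'$, and restrict the
subspace $u\cdot F_{a-1}$ to $V'$.

For $h\in L^n$ let $V_i(h)=V_0\cap\{h_1=\dots=h_i=0\}$. If
$\dim V_n(h)>\max(\dim V-n,0)$, then for some $i$ we have
\[
\dim V_{i-1}(h)=\dim V_i(h)>0.
\]
This condition on $h$ is constructible. For fixed $h_1,\dots,h_{i-1}$, it forces $h_i$
to vanish on one of the finitely many positive-dimensional components of $V_{i-1}(h)$.
Hence it defines a set of codimension at least $a$.

Consider (G2). The generic point of $V$ gives an $n$-dimensional space of tangent
vectors over $\Omega(V)$, and we restrict all differentials to this space. If
$V\subset D(f)$, there is a first $i$ for which $df_i$ lies in the $\Omega(V)$-span $K$
of $df_1,\dots,df_{i-1}$. Fix $f_1,\dots,f_{i-1}$. As $\dim K<n$, there is a $u\in E_1$
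with $du\notin K$. For $\varphi\in F_{a-1}\otimes\Omega$ we have
\[
d(u\varphi)=\varphi|_\Delta\cdot du.
\]
This lies in $K$ only if $\varphi|_\Delta$ vanishes on the image of $V$ in $\P^N$. So
the linear condition $df_i\in K$ has codimension at least $2a-1\ge a$.

Now let $V$ and $t$ vary. A variety of degree at most $e$ in a projective space is the
set-theoretic intersection of the hypersurfaces of degree $e$ containing it. Thus all
the $V$ in question occur among the zero sets of tuples, of a fixed length, of forms
of degree $e$. These tuples are the points of an affine space $\A^b_\Z$, with $b$
independent of $a$. The irreducible zero sets correspond to a constructible subset of
$\A^b_\Z$, and the estimates above apply to all of them.

For each of the two conditions, the triples $(V,t,(f,g))$ violating it form a
constructible subset of $\A^b\times\A^1\times\A_a$. Its image in $\A_a$ is
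constructible, and has codimension at least $a-b-1$ in each fiber over $\Spec\Z$. For
$a\ge b+3$, the closure $\sB$ of the union of the two images has the required
property.
\end{proof}

The complement of $\sB$ need not have a $\Z$-point. The next lemma provides a
substitute.

\begin{lem}\label{lem:points}
Let $\sB\subset\A^M_\Z$ be closed of codimension at least $2$. There are finite free
$\Z$-algebras $O^+$ and $O^-$, with $\rk O^+=\rk O^-+1$, and morphisms
$\Spec O^\pm\to\A^M_\Z\setminus\sB$.
\end{lem}

\begin{proof}
Choose $b_0\in\Z^M$ outside $\sB_\Q$. Its reduction lies in $\sB$ only for the primes
in a finite set $\Sigma$. Let $p\in\Sigma$. Since $\sB$ does not contain the fiber over
$p$, that fiber has a point outside $\sB$ with coordinates in a finite field. By
interpolation, there is a polynomial map $\gamma_p:\A^1_{\F_p}\to\A^M_{\F_p}$ through
this point with $\gamma_p(0)=b_0$. Let $d\ge1$ bound the degrees of the $\gamma_p$.

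Consider the maps $\gamma(x)=b_0+b_1x+\dots+b_dx^d$. As $\sB_\Q$ has codimension at
least $2$ and does not contain $b_0$, the curve $\gamma_\Q$ misses $\sB_\Q$ for all
$(b_1,\dots,b_d)$ in a dense open set. A congruence class of integer points is Zariski
dense. So we can choose such a $\gamma$ over $\Z$ that reduces to $\gamma_p$ for each
$p\in\Sigma$.

The closed set $\gamma^{-1}(\sB)\subset\A^1_\Z$ has empty generic fiber and contains no
closed fiber. It is therefore a finite set of closed points. Let $m$ exceed the degrees
of these points. Choose monic polynomials $w^+,w^-\in\Z[x]$, of degrees $m+1$ and $m$,
that are irreducible modulo each prime below one of these points. Then
$O^\pm=\Z[x]/(w^\pm)$ will do.
\end{proof}

\subsection{Linking the diagonal}
Fix a scheme $S$, a locally closed subscheme $P\subset\P^N_S$ and an integer $r\ge0$.
Fix also a smooth proper $S$-morphism $P\to B$ of relative dimension $n\ge1$, with $B$
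of finite type over $S$. We abbreviate $z(P,r)$ to $z$. We will move cycles along the
fibers of $P\to B$, and no condition on the singularities of $B$ is needed.

\begin{definition}
A \emph{test family} $\sW$ assigns to each geometric point $s$ of $S$ a set $\sW(s)$ of
pairs $(W,c)$ such that
\begin{enumerate}
\item $W\subset P_s$ is closed and irreducible, and $0\le c\le\min(r,n)$;
\item the fibers of $W\to B_s$ have dimension at most $n-c$;
\item the collection of all the $W$ is bounded.
\end{enumerate}
The \emph{excess} $\epsilon(Z)$ of $Z\in z(T)$ is the least integer $\epsilon\ge0$ such
that
\[
\dim(|Z|_\tau\cap W)\le r-c+\epsilon
\]
for all geometric points $\tau$ of $T$ and all $(W,c)\in\sW(s)$, where $s$ is the image
of $\tau$ in $S$. We let $z_\sW(T)$ be the set of $Z$ with $\epsilon(Z)=0$.
\end{definition}

We have $\epsilon(Z)\le n$ and $\epsilon(Z\pm Z')\le\max(\epsilon(Z),\epsilon(Z'))$.
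Pull-back does not increase the excess, so $z_\sW$ is a subpresheaf of $z$. For $B=S$
and $c$ the codimension of $W$, it consists of the cycles that meet each $W$ properly
in every fiber. Fix a test family $\sW$.

\begin{prop}\label{prop:link}
For each $e$ there is a homotopy $A:z\to z(-\times\A^1)$ and an integer $e'$ with the
following properties. Put $R=A_0-\id$. Then for all $T$ and all $Z\in z_{\le e}(T)$:
\begin{enumerate}
\item the restriction of $A(Z)$ to $T\times(\A^1\setminus\{0\})$ has excess $0$;
\item $\epsilon(R(Z))\le\max(\epsilon(Z)-1,0)$;
\item $\epsilon(A(Z))\le\epsilon(Z)$;
\item $R(Z)\in z_{\le e'}(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: choice of the equations.}
The relative tangent bundle of $P\to B$ is a subbundle of the pull-back of the tangent
bundle of $\P^N$. It defines a morphism $\theta:P\to G$ over $\P^N$.

Let $s$ run over the geometric points of $S$ and $(W,c)$ over $\sW(s)$. Let $Z'$ run
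over the irreducible closed subsets of $P_s$ of dimension $r$ and degree at most $e$.
By \S\ref{sec:bounded}, there is an integer $e_1$ bounding the degrees of
\begin{enumerate}
\item[(i)] the components of the fibers of the two projections $(P\times_BP)_s\to P_s$;
\item[(ii)] the components of $Z'\times_{B_s}W$;
\item[(iii)] the images under $\theta$ of the components of $Z'\cap W$.
\end{enumerate}
By lemmas~\ref{lem:general} and~\ref{lem:points}, there are points of $\A_a$ with
values in algebras $O^+$ and $O^-$, all of whose geometric points are $e_1$-general.
In steps 2--4, $O$ is one of these two algebras and $(f,g)\in\A_a(O)$ is the chosen
point. We apply (G1) and (G2) to the closures of the sets in (i)--(iii).

\emph{Step 2: the correspondence.}
Let
\[
\Gamma\subset(P\times_BP)\times\Spec O\times\A^1
\]
be the zero scheme of the $n$ forms $(1-t)f_i+tg_i$, where $t$ is the coordinate on
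$\A^1$. Each of the two projections $\Gamma\to P\times\Spec O\times\A^1$ is proper. By
(G1) applied to (i), its geometric fibers are finite off the diagonal. Each fiber has
at most one point on the diagonal. So the projection is finite.

Moreover, $\Gamma$ is cut out by $n$ equations in a scheme smooth of relative dimension
$n$ over the target. As the fibers are finite, these equations form a regular sequence
on each fiber, and the projection is flat. We thus have two finite flat morphisms
\[
p_1,p_2:\Gamma\to P\times\A^1
\]
over $S\times\A^1$. By (b), the formula $A^O(Z)=p_{2*}p_1^*(Z\times\A^1)$ defines a
homotopy.

For a geometric point $(\tau,t)$ of $T\times\A^1$ lying over $s$, we have
\begin{equation}\label{eq:support}
|A^O(Z)|_{\tau,t}\cap W\subset
p_2\bigl(\Gamma_{s,t}\cap p_1^{-1}(|Z|_\tau)\cap p_2^{-1}(W)\bigr).
\end{equation}
The set in parentheses is a finite union of sets $(Z'\times_{B_s}W)\cap\{h^t=0\}$.
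There is one for each component $Z'$ of $|Z|_\tau$ and each point of $\Spec O$ with
values in the field of $\tau$. By the definition of a test family,
\begin{equation}\label{eq:dim}
\dim(Z'\times_{B_s}W)\le r+n-c,\qquad r-c\ge0.
\end{equation}
So for $t\ne0$, (G1) shows that the set \eqref{eq:support} has dimension at most $r-c$.

\emph{Step 3: the residual cycle.}
The fiber $\Gamma_0$ over $t=0$ contains the diagonal $\Delta_O\cong P\times\Spec O$.
Let $\Ram\subset\Delta_O$ be the closed set $\theta^{-1}(D(f))$. At a point of
$\Delta_O\setminus\Ram$, the classes of $f_1,\dots,f_n$ generate the conormal sheaf of
the diagonal, which is $\Omega^1_{P/B}$. By Nakayama's lemma, $\Gamma_0$ and
$\Delta_O$ coincide as schemes near that point.

Thus the cycle $p_1^*Z$ on $\Gamma_0\times_ST$ agrees with the cycle $Z\times\Spec O$ on
$\Delta_O\times_ST$ away from the closed set
\[
\Gamma':=(\Gamma_0\setminus\Delta_O)\cup\Ram.
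\]
The push-forward of $Z\times\Spec O$ by $p_2$ is $(\rk O)Z$. Consequently
\[
R^O(Z):=A^O_0(Z)-(\rk O)Z
\]
is supported on $p_2\bigl(\Gamma'_T\cap p_1^{-1}|Z|\bigr)$.

\emph{Step 4: the excess drops.}
By step 3, $|R^O(Z)|_\tau\cap W$ is covered by the images of finitely many sets of two
kinds:
\[
\bigl((Z'\times_{B_s}W)\setminus\Delta\bigr)\cap\{f=0\}
\qquad\text{and}\qquad Z'\cap W\cap\theta^{-1}(D(f)).
\]
The first has dimension at most $r-c$, by (G1) and \eqref{eq:dim}. By (G2) applied to
(iii), the second contains no positive-dimensional component of $Z'\cap W$. So it has
dimension at most $\max(\dim(Z'\cap W)-1,0)$. Since $r-c\ge0$, we obtain
\[
\epsilon(R^O(Z))\le\max(\epsilon(Z)-1,0).
\]

Each component of $|R^O(Z)|_\tau$ has dimension $r$. It is therefore a component of one
of the sets $p_2(\Gamma_{s,0}\cap p_1^{-1}Z')$, which have dimension at most $r$. By
\S\ref{sec:bounded}, these components form a bounded collection.

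\emph{Step 5: conclusion.}
Put $A=A^{O^+}-A^{O^-}$. As $\rk O^+-\rk O^-=1$, we have $R=R^{O^+}-R^{O^-}$. Step 2
gives (1), and step 4 gives (2) and (4).

For (3), it remains to bound the left side of \eqref{eq:support} at $t=0$. The part of
the right side coming from outside the diagonal has dimension at most $r-c$, as in
step 4. The part coming from the diagonal is $|Z|_\tau\cap W$. This proves (3).
\end{proof}

\subsection{The moving lemma}
We keep the notation of the previous subsection.

\begin{thm}\label{thm:moving}
For each $e$ there is a homotopy $H:z\to z(-\times\A^1)$ with $H_0=\id$ such that, for
all $S$-schemes $T$ and all $Z\in z_{\le e}(T)$:
\begin{enumerate}
\item the restriction of $H(Z)$ to $T\times(\A^1\setminus\{0\})$ lies in $z_\sW$;
\item if $Z\in z_\sW(T)$, then $H(Z)\in z_\sW(T\times\A^1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $e^{(0)}=e$. For $i=0,\dots,n-1$, apply proposition~\ref{prop:link} to $e^{(i)}$,
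obtaining $A^{(i)}$, $R^{(i)}$ and $e^{(i+1)}$. Let $Q^{(0)}=\id$ and
$Q^{(i+1)}=R^{(i)}Q^{(i)}$. For $Z\in z_{\le e}(T)$, induction gives
\[
Q^{(i)}(Z)\in z_{\le e^{(i)}}(T),\qquad
\epsilon(Q^{(i)}(Z))\le\max(\epsilon(Z)-i,0).
\]
In particular $Q^{(n)}(Z)$ has excess $0$. Define
\[
H(Z)=\sum_{i=0}^{n-1}(-1)^iA^{(i)}(Q^{(i)}(Z))+(-1)^nQ^{(n)}(Z)\times\A^1.
\]
Since $A^{(i)}_0Q^{(i)}=Q^{(i)}+Q^{(i+1)}$, the sum for $H_0$ telescopes to the
identity. Properties (1) and (2) hold for each term, by parts (1) and (3) of the
proposition.
\end{proof}

\begin{cor}\label{cor:moving}
For every $S$-scheme $T$, the inclusion $C(z_\sW)(T)\to C(z)(T)$ is a
quasi-isomorphism.
\end{cor}

\begin{proof}
By theorem~\ref{thm:moving}(2), $H$ induces a homotopy
\[
z_{\le e}/(z_{\le e}\cap z_\sW)\to(z/z_\sW)(-\times\A^1).
\]
At $0$ it is the inclusion. At $1$ it is zero, by theorem~\ref{thm:moving}(1). So the
inclusion induces zero on the homology of Suslin complexes. By \eqref{eq:union}, every
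homology class of $C(z/z_\sW)(T)$ lies in the image of this inclusion for some $e$.
Hence $C(z/z_\sW)(T)$ is acyclic.
\end{proof}

\subsection{Proofs of duality and of the projective bundle formula}\label{sec:proofs}

\begin{proof}[Proof of theorem~\ref{thm:duality}]
If $n=0$, then $\int_X$ is an isomorphism. Suppose $n\ge1$. Take $P=X\times_SY$ with
its Segre embedding, take $B=Y$, and consider cycles of relative dimension $r+n$. Let
$\sW(s)$ consist of the pairs $(\{x\}\times Y',n)$, where $x$ is a closed point of
$X_s$ and $Y'$ is a component of $Y_s$. This is a test family.

Let $T$ be regular, and let $Z$ be a generator of $z(P,r+n)(T)$. It has excess $0$
exactly when all fibers of $Z\to T\times_SX$ have dimension at most $r$. Suppose that
this holds. The generic fiber of $Z\to T$ has dimension $r+n$, so $Z$ dominates a
component of $T\times_SX$, with generic fiber of dimension $r$. By Chevalley's theorem
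all non-empty fibers then have pure dimension $r$.

It follows from (c) that $\int_X$ identifies $z(Y,r)(T\times_SX)$ with
$z(P,r+n)_\sW(T)$. Take $T=U\times\A^m$ for all $m$, and apply
corollary~\ref{cor:moving}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:PBF}]
With the moving lemma in hand, the argument is that of \cite[\S6]{L}. Take
$P=Y\times\P^1$ and $B=Y$. Let $\sW(s)$ consist of the pairs $(Y'\times\{\infty\},1)$,
with $Y'$ a component of $Y_s$. On regular $S$-schemes, intersection with the Cartier
divisor $Y\times\{\infty\}$ gives a map of presheaves
\[
i_\infty^*:z(P,r+1)_\sW\to z(Y,r).
\]
The map $(i_{0*},q^*)$ lands in $z(P,r+1)_\sW$ and has the left inverse
$(q_*,i_\infty^*)$. By corollary~\ref{cor:moving}, it is injective on homology.

Let $\Theta\subset\P^1\times\P^1\times\A^1$ be the closure of the surface $y=tx$. Its
fiber at $1$ is the diagonal, and its fiber at $0$ is
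$\P^1\times\{0\}+\{\infty\}\times\P^1$. Let $Z\in z(P,r+1)_\sW(T)$. Then the pull-back
of $\Theta$ contains no component of any fiber of $|Z|\times\P^1\times\A^1$ over
$T\times\A^1$. Intersecting $Z\times\P^1\times\A^1$ with $\Theta$, and then projecting
away the coordinate $x$, defines a homotopy
\[
z(P,r+1)_\sW\to z(P,r+1)(-\times\A^1).
\]
At $1$ it is the inclusion, and at $0$ it is $i_{0*}q_*+q^*i_\infty^*$. By
corollary~\ref{cor:moving} again, $(i_{0*},q^*)$ is surjective on homology.
\end{proof}

\section{Smooth motives and motives over a base}\label{sec:motives}

Let $k$ be a field that admits resolution of singularities in the sense of \cite{FV},
and let $S$ be smooth and quasi-projective over $k$. Every projective $S$-scheme is
then a closed subscheme of some $\P^N_S$.

\subsection{Zariski descent}
A presheaf of complexes has the \emph{Mayer--Vietoris property} if it vanishes on the
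empty set and sends the square of each two-element open cover to a homotopy cartesian
square. This property passes to retracts and is invariant under sectionwise
quasi-isomorphism.

We use the following result of Friedlander and Voevodsky \cite[Theorem 8.1]{FV}. For
$U$ smooth and quasi-projective over $k$, and $Y$ of finite type over $k$, the natural
map from the homology of the Suslin complex $C^k(Y,r)(U)$ to the cdh hypercohomology of
$U$ with coefficients in $C^k(Y,r)$ is an isomorphism in every degree. It is stated
there for simplicial complexes, which makes no difference by \S\ref{sec:Suslin}. In
particular, $C^k(Y,r)$ has the Mayer--Vietoris property on smooth quasi-projective
$k$-schemes.

\begin{prop}\label{prop:descent}
Let $X$ and $Y$ be smooth and projective over $S$. The presheaf
\[
F(V)=\sHom_{\DGPCor_V}(X_V,Y_V)=C^S(Y,0)(X_V)
\]
on the open subsets $V\subset S$ has the Mayer--Vietoris property.
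\end{prop}

\begin{proof}
We may assume that $Y$ has constant relative dimension $d$. A rational point of $\P^d$
exhibits $F$ as a retract of $V\mapsto C^S(Y,0)(X_V\times\P^d)$. Apply
theorem~\ref{thm:duality} twice, once to $\P^d_S$ and once to $Y$. This gives
quasi-isomorphisms, natural in $V$:
\[
C^S(Y,0)(X_V\times\P^d)\xrightarrow{\ \sim\ }C^S(Y\times\P^d,d)(X_V)
\xleftarrow{\ \sim\ }C^S(\P^d_S,0)(X_V\times_SY).
\]
The last complex equals $C^k(\P^d_k,0)(X_V\times_SY)$. As $X\times_SY$ is smooth and
quasi-projective over $k$, it has the Mayer--Vietoris property in $V$. Hence so
does $F$.
\end{proof}

\subsection{The comparison}
Levine's DG category $R\Gamma(S,\underline{\DGPCor}_S)$ has the same objects as
$\DGPCor_S$. Its Hom-complexes compute the Zariski hypercohomology of $S$ with
coefficients in the presheaves $F$ above. By definition, $\PMot^\eff(S)$ is the
idempotent completion of $K^b(R\Gamma(S,\underline{\DGPCor}_S))$ \cite[\S\S3--4]{L}.

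\begin{proof}[Proof of theorem~\ref{C}]
The scheme $S$ is noetherian of finite dimension. By proposition~\ref{prop:descent} and
the theorem of Brown and Gersten \cite{BG}, each map $F(S)\to R\Gamma(S,F)$ is a
quasi-isomorphism. So the DG functor
\[
\DGPCor_S\to R\Gamma(S,\underline{\DGPCor}_S)
\]
is the identity on objects and a quasi-isomorphism on Hom-complexes. By \cite[\S2]{L}
it induces an equivalence on $K^b$, and hence on idempotent completions. The functors
\[
\PMot^\eff(S)\to\PMot(S)\to\DM(S)
\]
are fully faithful by \cite[\S5.2 and Theorem 1]{L}. This gives the last assertion.
\end{proof}

\end{document}
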